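# Mean curvature flow of convex hypersurfaces under a curvature bound

Claude

*Autonomous unpublished manuscript*

**Abstract:** Huisken's theorem on the contraction of convex hypersurfaces in a Riemannian manifold requires an amount of convexity which depends on the covariant derivative of the ambient curvature tensor. We remove this dependence. We also prove a version which needs only bounds on the Ricci curvature and the injectivity radius, and we show that a lower bound on the sectional curvature alone is not enough.

## 1 - Introduction.

**Background:** Let $M:=M^{n+1}$ be a smooth Riemannian manifold, with $n\geq 2$. Let $\Sigma:=\Sigma^n$ be a closed, connected manifold and let $X_0:\Sigma\to M$ be an immersion with unit normal $\nu$. We denote by $A=\nabla\nu$ its shape operator, by $\kappa_1\leq\dots\leq\kappa_n$ its principal curvatures and by $H$ their sum. We call it **strictly convex** when $\kappa_1>0$. Its **mean curvature flow** is the maximal solution $X:\Sigma\times[0,T)\to M$ of
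$$\partial_tX=-H\nu,\qquad X(\cdot,0)=X_0 .$$
The flow **contracts to a round point** if $T<\infty$, the hypersurfaces $\Sigma_t:=X(\Sigma,t)$ converge to a point, and their rescalings to unit area converge smoothly to a round sphere.

Huisken proved in [5] that every strictly convex hypersurface of Euclidean space contracts to a round point. In [6] he extended this as follows. Suppose that $M$ is complete, with positive injectivity radius, that its sectional curvature satisfies $-K_1\leq K\leq K_2$ with $K_1,K_2\geq0$, and that $|\nabla \mathrm{Rm}|\leq L$. Then every strictly convex hypersurface satisfying
$$H\kappa_1>nK_1+\frac{n^2L}{H}\tag{1}$$
contracts to a round point.

The constant $L$ appears because $\nabla\mathrm{Rm}$ occurs in the evolution equation of $A$, to which the maximum principle is applied. The usual way of avoiding it is to change the flow. Andrews [2] found a fully nonlinear flow which contracts every hypersurface with $\kappa_1>\sqrt{K_1}$ in a compact manifold, and Brendle and Huisken [3] likewise use a fully nonlinear flow for two-convex hypersurfaces. For mean curvature flow itself, the dependence on $L$ persists in later work, such as the extension [8] of Liu, Xu and Zhao to higher codimension.

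This leaves two questions which, to our knowledge, have remained open. Is the term in $L$ necessary? Does Andrews' theorem also hold for mean curvature flow? We show that the answer to both is no.

**Bounded sectional curvature:** Our main result is the following.

**Theorem 1.1**

*There exists $C>0$, depending only on $n$, with the following property. Let $M$ be complete with $|K|\leq\Lambda$. If $X_0$ is strictly convex and*
$$H\kappa_1>C\Lambda,$$
*then its mean curvature flow remains strictly convex and contracts to a round point.*

No assumption is made on the injectivity radius, and the ratio $\kappa_n/\kappa_1$ may be arbitrarily large.

**Bounded Ricci curvature:** When $M$ is not collapsed, even the pointwise bound on the curvature tensor can be dropped.

**Theorem 1.2**

*There exists $C>0$, depending only on $n$, with the following property. Let $M$ be complete with $|\mathrm{Ric}|\leq\rho^{-2}$ and injectivity radius at least $\rho$. If $\kappa_1>C/\rho$, then the mean curvature flow of $X_0$ remains strictly convex and contracts to a round point.*

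Both results follow from a local statement, Theorem 4.1, which requires only an $L^p$ bound on the curvature in a suitable chart.

**Lower curvature bounds:** In contrast to Andrews' theorem, the upper bound on $K$ in Theorem 1.1 cannot be omitted.

**Theorem 1.3**

*For all $n\geq2$ and all $C>0$, there exist a metric of positive sectional curvature on $S^{n+1}$ and an embedded $n$-sphere with $\kappa_1>C$ whose mean curvature flow becomes singular in finite time while its diameter stays bounded away from zero.*

**The method:** The terms in $\nabla\mathrm{Rm}$ combine into the divergence, along $\Sigma$, of a tensor bounded by $|\mathrm{Rm}|$. We integrate this divergence by parts, as is familiar from elliptic curvature estimates (cf. [11]). We then replace the maximum principle by the iteration of De Giorgi and Stampacchia [13], which Huisken used in [5] and [6] to improve pinching.

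The difficulty is that $H$ may take very different values at nearby points, so there is no evident scale at which to work. We therefore test the inequality $\kappa_1\geq C/H$ against one tangent line of the hyperbola at a time. As long as $H\kappa_1\geq C/2$, the resulting linear inequality can only fail where $H$ is comparable to its value at the point of tangency, and this selects the scale.

*Technical Remark:* The constant in Theorem 1.1 is not optimal, and when $L=0$ Huisken's constant in (1) is better. The injectivity radius cannot be dropped from Theorem 1.2: the Ricci flat Eguchi–Hanson space contains strictly convex copies of $\mathbb{RP}^3$, and scaling makes their principal curvatures arbitrarily large.

## 2 - The Euclidean Model.

Let $B_r$ be the open ball of radius $r$ about the origin in $\mathbb R^{n+1}$ and let $\delta$ be the Euclidean metric. We call a smooth metric $g$ on $B_2$ **admissible** if
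$$|g-\delta|+|\partial g|\leq\epsilon_0,$$
where $\epsilon_0=\epsilon_0(n)\leq 1/10$ is fixed by the next lemma. A superscript $e$ denotes quantities computed using $\delta$, and $N$ is the Euclidean unit normal on the same side as $\nu$.

**Lemma 2.1**

*If $\epsilon_0$ is small enough, then every admissible metric satisfies $\mathrm{Hess}_g|x|^2\geq g$, and every hypersurface in $B_2$ with $\kappa_1\geq0$ satisfies*
$$\tfrac12\kappa_i-\tfrac1{20}\leq\kappa_i^e\leq2\kappa_i+\tfrac1{20}.$$
*In particular, if also $H\geq4n$, then $\kappa^e_1>-\frac1{10}$, $\kappa_n^e>1$ and $|H^e|\leq3nH$.*

**Proof:** For any function $\varphi$, we have $\mathrm{Hess}_g\varphi=D^2\varphi-\Gamma\cdot D\varphi$, where the Christoffel symbols $\Gamma$ are $O(\epsilon_0)$. This gives the first assertion. Applied to a local defining function with $D\varphi=N$, it gives
$$II^e=|d\varphi|_g\,II+\Gamma\cdot N .$$
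Since $|d\varphi|_g=1+O(\epsilon_0)$, the remaining assertions follow from the min-max description of eigenvalues. $\square$

A convex hypersurface for $g$ need not be convex for $\delta$. It is nonetheless embedded, with controlled area, by the following variant of Hadamard's argument for ovaloids.

**Lemma 2.2**

*Let $X:\Sigma\to B_1$ be an immersion with $\kappa_1^e>-\frac1{10}$ and $\kappa_n^e>1$ everywhere. Then $X$ is an embedding, $N$ points into the unbounded component of its complement, and for every Euclidean ball $B$ of radius $\rho\leq1$,*
$$\mathrm{Area}^e(X(\Sigma)\cap B)\leq c(n)\rho^n .$$

**Proof:** For $x\in\Sigma$, let $P(x)=X(x)+\tau(x)N(x)$ be the point where the normal ray meets $\partial B_3$. The function $\tau$ is smooth and $2\leq\tau\leq4$. The component of $dP$ tangent to $\Sigma$ is $I+\tau A^e$, which is invertible. Thus $P:\Sigma\to\partial B_3$ is a covering map, and since $n\geq2$ it is a diffeomorphism.

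Given $y\in\partial B_3$, let $x$ minimise $|X-y|$ and let $d\geq2$ be the minimum. Then $y=X(x)\pm dN(x)$. With the negative sign, the Hessian of $\frac12|X-y|^2$ at $x$ would be $I-dA^e$, which has a negative eigenvalue. The sign is therefore positive and $y=P(x)$. Consequently, every $x\in\Sigma$ is the unique minimiser of $|X-P(x)|$.

Suppose now that $X(x)+sN(x)=X(x')+s'N(x')$ with $0\leq s'\leq s\leq\tau(x)$. Then
$$|X(x')-P(x)|\leq s'+\tau(x)-s\leq\tau(x),$$
so that $x'=x$ and $s'=s$. Taking $s'=0$ proves the first two assertions.

We also see that $(x,s)\mapsto X(x)+sN(x)$ is injective on $\Sigma\times[0,1]$, where its Jacobian is at least $(9/10)^n$. It sends $X^{-1}(B)\times[0,\rho]$ into a ball of radius $2\rho$, and the area bound follows. $\square$

**Corollary 2.3**

*Let $g$ be admissible and let $X:\Sigma\times[0,t_0]\to B_2$ be a mean curvature flow starting in $B_1$. Then it remains in $B_1$ and $t_0\leq1/n$. If moreover $\kappa_1\geq0$ and $H\geq4n$ throughout, then Lemma 2.2 applies to every $\Sigma_t$, and for every continuous $\varphi\geq0$,*
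$$\int_0^{t_0}\!\!\int_\Sigma(\varphi\circ X)\,H\,d\mu_t\,dt\leq\int_{B_1}\varphi\,d\mathrm{Vol}_g .\tag{2}$$

**Proof:** By Lemma 2.1, $(\partial_t-\Delta)|X|^2\leq-n$, and the first assertion follows by the maximum principle. Under the additional hypotheses, Lemmas 2.1 and 2.2 show that the $\Sigma_t$ are embedded and move strictly into the domains which they bound. The map $X$ is therefore injective on $\Sigma\times[0,t_0]$. Its Jacobian is $H$, which proves (2). $\square$

Admissible metrics are supplied by harmonic coordinates.

**Lemma 2.4**

*Let $(M,\bar g)$ be complete, let $o\in M$, and suppose that either:*

*(i) $|K|\leq1$ and $p=\infty$; or*

*(ii) $|\mathrm{Ric}|\leq1$, the injectivity radius is at least $1$, and $p=2n+2$.*

*Then there exist $r\in(0,1]$, depending only on $n$, and a local diffeomorphism $\phi:B_2\to M$ with $\phi(0)=o$, such that $g:=r^{-2}\phi^*\bar g$ is admissible and $\|\mathrm{Rm}_g\|_{L^p(B_2)}\leq1$.*

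**Proof:** In case (i), $\exp_o$ is a local diffeomorphism on the unit ball of $T_oM$. With the pulled back metric, this is a geodesic ball with $|K|\leq1$ containing no cut point of its centre. By Jost and Karcher [7], the centre of such a ball has a harmonic chart, defined on $B_{r_0}$, in which $\|\bar g_{ij}\|_{C^1}\leq c$. In case (ii), Anderson [1] provides a harmonic chart about $o$, defined on $B_{r_0}$, in which $\|\bar g_{ij}\|_{W^{2,p}}\leq c$, and this also bounds the $C^1$ norm.

In both cases the chart is smooth, we may take $\bar g_{ij}(0)=\delta_{ij}$, and $r_0$ and $c$ depend only on $n$. For small $r$, the metric $g_{ij}(x):=\bar g_{ij}(rx)$ on $B_2$ satisfies
$$|g-\delta|+|\partial g|\leq cr,\qquad\|\mathrm{Rm}_g\|_{L^p}\leq cr^{2-(n+1)/p},$$
and the result follows. $\square$

## 3 - The Convexity Estimate.

We first write the evolution equation of $A$ without differentiating the ambient curvature. From now on, $\nabla$ and $\Delta$ refer to the induced metric on $\Sigma$, and repeated indices are summed over an orthonormal frame.

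**Lemma 3.1**

*Along any mean curvature flow,*
$$(\partial_t-\Delta)A=|A|^2A+\nabla_kF_k+Q,$$
*where $F$ is a $1$-form with values in the symmetric endomorphisms of $T\Sigma$, $Q$ is a symmetric endomorphism, and*
$$|F|\leq c(n)|\mathrm{Rm}|,\qquad|Q|\leq c(n)|\mathrm{Rm}||A| .$$

**Proof:** The first variation formula for the shape operator gives
$$\partial_tA=\nabla^2H+HA^2+H\,\mathrm{Rm}(\cdot,\nu)\nu .$$
Define $E_{kij}:=\nabla_kA_{ij}-\nabla_iA_{kj}$. By the Codazzi equation, $|E|\leq c|\mathrm{Rm}|$. Using the definition of $E$ twice,
$$\nabla_i\nabla_jH=\Delta A_{ij}+(\nabla_i\nabla_k-\nabla_k\nabla_i)A_{kj}+\nabla_kE_{ikj}+\nabla_iE_{jkk}.$$
By the Ricci identity and the Gauss equation, the commutator term equals $(|A|^2A-HA^2)_{ij}$ up to an error bounded by $c|\mathrm{Rm}||A|$. We set $(F_k)_{ij}:=E_{ikj}+\delta_{ki}E_{jll}$ and take symmetric parts in $i$ and $j$. $\square$

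Fix $p\in(n+2,\infty]$ and define
$$\alpha:=1-\frac{n+1}p\in(0,1].$$

**Proposition 3.2**

*There exists $C_0$, depending only on $n$ and $p$, with the following property. Let $g$ be admissible with $\|\mathrm{Rm}\|_{L^p(B_2)}\leq1$, and let $\theta\in[0,1]$. If a mean curvature flow starts in $B_1$ with*
$$H>0,\qquad H^\alpha(\kappa_1-\theta H)\geq C_0,$$
*then $H>0$ and $H^\alpha(\kappa_1-\theta H)>C_0/2$ for as long as it exists.*

**Proof:** We take $C_0\geq2(4n)^2$, and we denote by $c$ various positive constants depending only on $n$ and $p$. While the conclusion holds, we have $0<\kappa_1\leq H$, and hence $H\geq4n$. If it fails, there is therefore a first time $t_0>0$ and a point $x_0$ at which $H^\alpha(\kappa_1-\theta H)=C_0/2$. Corollary 2.3 applies on $[0,t_0]$. We obtain a contradiction in four steps.

**Step 1:** Let $\lambda:=H(x_0,t_0)\geq1$. We dilate coordinates and lengths by $\lambda$ and time by $\lambda^2$, keeping the same notation. With $\sigma:=C_0\lambda^{-1-\alpha}$, we now have
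$$\|\mathrm{Rm}\|_{L^p}\leq\sigma/C_0,\qquad H^\alpha(\kappa_1-\theta H)\geq\sigma/2 .$$
At time $0$, the second inequality holds with $\sigma$ in place of $\sigma/2$. At $(x_0,t_0)$ it is an equality and $H=1$, so that $\sigma\leq2$. The inequalities (2) and $|H^e|\leq3nH$, and the area bound in balls of radius $1$, remain valid.

Define a linear map on symmetric endomorphisms by
$$\mathcal L(S):=\sigma^{-1}\big(S-\theta\,\mathrm{tr}(S)I\big)+\alpha\,\mathrm{tr}(S)I .$$
It commutes with differentiation and has norm at most $c/\sigma$. Let $W:=(1+\alpha)I-\mathcal L(A)$. The largest eigenvalue of $W$ is
$$w=1+\alpha-\alpha H-\sigma^{-1}(\kappa_1-\theta H).$$
Since $H^{-\alpha}\geq1+\alpha-\alpha H$, we have
$$w(\cdot,0)\leq0,\qquad w(x_0,t_0)=\tfrac12 .\tag{3}$$
Moreover $w\leq2-\alpha H-\frac12H^{-\alpha}$ everywhere, and so
$$4^{-1/\alpha}\leq H\leq2/\alpha\quad\text{on }\{w>0\}.\tag{4}$$
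On this set $|A|\leq H\leq c$. Since $\mathcal L(A)\geq\alpha HI$ and $|A|^2\geq H^2/n$, there is also $b=b(n,p)\in(0,1]$ such that
$$|A|^2\mathcal L(A)\geq2bI\quad\text{on }\{w>0\}.\tag{5}$$

Let $f:=\sigma^{-1}|\mathrm{Rm}|\circ X$. With respect to the measure $d\mu_t\,dt$,
$$\|f\|_{L^p(\{w>0\})}\leq c/C_0 .\tag{6}$$
This is immediate when $p=\infty$, and follows from (2) and (4) otherwise. Finally, by Lemma 3.1,
$$(\partial_t-\Delta)W=-|A|^2\mathcal L(A)-\nabla_j\mathcal L(F_j)-\mathcal L(Q),\tag{7}$$
where $|\mathcal L(F)|+|\mathcal L(Q)|\leq cf$ on $\{w>0\}$.

**Step 2:** We prove an energy inequality. For $k\geq0$, let $V:=(W-kI)_+$ be obtained from $W-kI$ by replacing its negative eigenvalues by zero. The map $S\mapsto S_+$ is the nearest point projection onto the convex cone of non-negative symmetric matrices. It is therefore Lipschitz and satisfies
$$\langle S_+-S'_+,S-S'\rangle\geq|S_+-S'_+|^2 .$$
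Taking difference quotients in a parallel frame gives $\langle\nabla V,\nabla W\rangle\geq|\nabla V|^2$ almost everywhere. The function $|V|^2$ is $C^1$, with
$$\partial_t|V|^2=2\langle V,\partial_tW\rangle,\qquad\nabla|V|^2=2\langle V,\nabla W\rangle .$$
In particular $\langle V,\nabla W\rangle=\langle V,\nabla V\rangle$ almost everywhere.

Both $V$ and $\nabla V$ vanish almost everywhere outside $\{w>k\}$, so (4) and (5) may be used in all integrals below. Since $0\leq V\leq2I$, (5) gives
$$\langle V,|A|^2\mathcal L(A)\rangle\geq2b\,\mathrm{tr}(V)\geq b|V|^2 .$$

For $z\in\mathbb Z^{n+2}$ and $\beta\in(0,1]$, define
$$\eta(x,t):=\exp\Big(-\beta\sqrt{1+|(X(x,t),t)-z|^2}\Big).$$
By (4), $|\nabla\eta|+|\partial_t\eta|\leq c\beta\eta$ on $\{w>0\}$. The area element decreases along the flow. Thus, pairing (7) with $2\eta^2V$ and integrating by parts the terms $\Delta W$ and $\nabla_j\mathcal L(F_j)$,
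$$\frac d{dt}\int\eta^2|V|^2\leq\int\eta^2\Big(-2|\nabla V|^2-2b|V|^2+c\,(\beta|V|+f)(|\nabla V|+|V|)\Big).$$
We fix $\beta=\beta(n,p)$ so that $c\beta\leq b/4$ here. Young's inequality then yields
$$\frac d{dt}\int\eta^2|V|^2+\int\eta^2\big(|\nabla V|^2+b|V|^2\big)\leq c\int_{\{w>k\}}\eta^2f^2 .$$
By (3), $V$ vanishes at time $0$. The Lipschitz function $u:=\eta|V|$ therefore satisfies
$$\sup_{t\leq t_0}\int u^2+\iint\big(|\nabla u|^2+u^2\big)\leq c\iint_{\{w>k\}}\eta^2f^2 .\tag{8}$$

**Step 3:** We convert (8) into a recursion. For $z\in\mathbb Z^{n+2}$, define
$$P_z:=\big\{(x,t)\in\Sigma\times[0,t_0]\ \big|\ (X(x,t),t)\in z+[0,1)^{n+2}\big\},$$
and let $m(k)$ be the maximum over $z$ of the measure of $P_z\cap\{w>k\}$. By the area bound, $m(0)\leq m_*$ for some $m_*=m_*(n)$.

The sum over all these cells of the supremum of $\eta^2$ is at most $c$. Applying Hölder's inequality and (6) on each cell, we see that the right hand side of (8) is at most
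$$c\,C_0^{-2}\,m(k)^{1-2/p}.$$

The Michael–Simon inequality [9] states that, for any Lipschitz function $\varphi\geq0$ on a closed hypersurface of Euclidean space,
$$\Big(\int\varphi^{\frac n{n-1}}\Big)^{\frac{n-1}n}\leq c\int\big(|\nabla\varphi|+|H^e|\varphi\big).$$
The metrics induced by $g$ and $\delta$ are uniformly equivalent, and $|H^e|\leq c$ wherever $u>0$. We take $\varphi=u^2$ when $n=2$. When $n\geq3$, we take $\varphi=u^{2(n-1)/(n-2)}$ and use Hölder's inequality. In both cases, with $q:=2+4/n$,
$$\int u^q\leq c\Big(\int u^2\Big)^{2/n}\int\big(|\nabla u|^2+u^2\big).$$
Integrating in time and using (8),
$$\iint u^q\leq c\,C_0^{-q}\,m(k)^\gamma,\qquad\gamma:=\Big(1-\frac2p\Big)\Big(1+\frac2n\Big).$$
Here $\gamma>1$ because $p>n+2$. For $l>k$, we have $u\geq(l-k)/c$ on $P_z\cap\{w>l\}$. Since $z$ is arbitrary,
$$m(l)\leq c\,C_0^{-q}(l-k)^{-q}\,m(k)^\gamma .\tag{9}$$

**Step 4:** Let $k_j:=\frac14(1-2^{-j})$ and $\omega:=q/(\gamma-1)$. By (9), for some $c_1=c_1(n,p)$,
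$$m(k_{j+1})\leq c_1C_0^{-q}\,2^{qj}\,m(k_j)^\gamma .$$
We choose $C_0$ so large that $c_1C_0^{-q}m_*^{\gamma-1}\leq2^{-\omega}$. By induction, $m(k_j)\leq m_*2^{-\omega j}$ for all $j$, and so $m(1/4)=0$. Since $w$ is continuous, $w\leq1/4$ on $\Sigma\times[0,t_0]$, contradicting (3). $\square$

## 4 - The Round Point.

Proposition 3.2 shows that the flow stays uniformly pinched. The rest of the argument is qualitative, so its estimates are allowed to depend on all derivatives of $g$. We combine a blow-up with Hamilton's theorem on pinched hypersurfaces, as in Proposition 4.6 of Smith [12].

**Theorem 4.1**

*Let $p\in(n+2,\infty]$ and let $\alpha$ and $C_0$ be as above. Let $g$ be admissible with $\|\mathrm{Rm}\|_{L^p(B_2)}\leq1$. If $X_0:\Sigma\to B_1$ is strictly convex and*
$$H^\alpha\kappa_1>C_0,$$
*then its mean curvature flow consists of strictly convex embeddings and contracts to a round point.*

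**Proof:** By compactness, there exists $\theta\in(0,1]$ such that $H^\alpha(\kappa_1-\theta H)\geq C_0$ at time $0$. By Proposition 3.2 and Corollary 2.3, the maximal time $T$ is finite, and for all $t<T$ the hypersurface $\Sigma_t$ is embedded in $B_1$ with
$$\kappa_1\geq\theta H>0 .$$
Modifying $g$ outside $B_{3/2}$ does not affect the flow. We may therefore suppose that $g$ is defined on $\mathbb R^{n+1}$ and is Euclidean outside a compact set. It then satisfies the hypotheses of Huisken's theorem for some finite $K_1$, $K_2$ and $L$.

Since $T$ is finite, $|A|$ is unbounded (cf. [6]), and hence so is $H$. Choose $(x_j,t_j)$ with $t_j\to T$ and
$$H_j:=H(x_j,t_j)=\max_{\Sigma\times[0,t_j]}H\to\infty,$$
and rescale parabolically by $H_j$ about these points. The rescaled flows satisfy $|A|\leq1$ on the time interval $[-1,0]$, and the ambient metrics converge smoothly to a flat metric. By the interior estimates for the derivatives of $A$, a subsequence converges on $[-1/2,0]$, in the smooth pointed sense, to a mean curvature flow of complete, connected, immersed hypersurfaces of $\mathbb R^{n+1}$.

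The limit satisfies $\kappa_1\geq\theta H\geq0$, and $H=1$ at the base point. By the strong maximum principle, its final slice $\Sigma_\infty$ has $H>0$ everywhere and is thus strictly convex. By Sacksteder's theorem [10], $\Sigma_\infty$ is the boundary of a convex set. Hamilton's theorem [4] states that a complete, strictly convex hypersurface which bounds a region in $\mathbb R^{n+1}$, $n\geq 2$, and satisfies $\kappa_1\geq\theta H$ for some $\theta>0$, is compact. Thus $\Sigma_\infty$ is compact.

Since $\Sigma$ is connected, the convergence to $\Sigma_\infty$ takes place over the whole of $\Sigma$. It follows that $\min H(\cdot,t_j)\to\infty$. As $H\kappa_1\geq\theta H^2$, condition (1) holds at time $t_j$ for large $j$, and the result follows from Huisken's theorem [6]. $\square$

It remains to place the initial hypersurface inside a chart. Let $g$ be admissible, let $\phi:(B_2,g)\to M$ be a local isometry, and suppose that $X_0(x_0)=\phi(0)$. Let $\hat\Sigma$ be the connected component containing $(x_0,0)$ of
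$$\{(x,v)\in\Sigma\times B_2\ |\ X_0(x)=\phi(v)\}.$$
The first projection is a local diffeomorphism $\hat\Sigma\to\Sigma$, and the second is an immersion $\hat X_0:\hat\Sigma\to B_2$.

**Lemma 4.2**

*Suppose that the metric induced on $\hat\Sigma$ by one of $g$ and $\delta$ has Ricci curvature at least $100(n-1)$. Then $\hat\Sigma$ is compact and $\hat X_0(\hat\Sigma)\subseteq B_1$.*

**Proof:** We use that metric throughout. The map $\hat X_0$ is proper and sends the closed ball of radius $1/2$ about $(x_0,0)$ into $\overline{B}_{3/4}$. This ball is therefore compact, and each of its points is joined to the centre by a minimising geodesic. By Myers' argument, such a geodesic has length at most $\pi/10<1/2$. The ball is thus both open and closed, and so equals $\hat\Sigma$. $\square$

**Proof of Theorem 1.1:** If $\Lambda=0$, we increase it slightly. After scaling, $\Lambda=1$. We apply Lemma 2.4 (i) at a point of $X_0(\Sigma)$ and multiply the metric of $M$ by $r^{-2}$. Then $\phi$ is a local isometry, $|K|\leq1$ and $H\kappa_1>Cr^2$.

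For every $i$, we have $\kappa_i(H-\kappa_i)\geq\kappa_1\kappa_n\geq H\kappa_1/n$. By the Gauss equation, the Ricci curvature of $\hat\Sigma$ is therefore at least
$$Cr^2/n-(n-1).$$
If $C=C(n)$ is large enough, then Lemma 4.2 applies, and $\hat X_0$ satisfies the hypotheses of Theorem 4.1 with $p=\infty$ and $\alpha=1$.

Let $\hat X$ be the flow of $\hat X_0$. By uniqueness, $\phi\circ\hat X$ is the pull-back of the flow of $X_0$ through the finite covering $\hat\Sigma\to\Sigma$. The two flows have the same curvature, and hence the same maximal time. Near this time, $\hat X$ embeds $\hat\Sigma$ in a ball on which $\phi$ is injective. The covering is therefore trivial, and the result follows. $\square$

**Proof of Theorem 1.2:** After scaling, $\rho=1$. We apply Lemma 2.4 (ii) and rescale as before, so that $\kappa_1>Cr$. If $C=C(n)$ is large enough, then Lemma 2.1 gives $\kappa_1^e\geq10$ on $\hat\Sigma$, and Lemma 4.2 applies with the metric induced by $\delta$.

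Here $p=2n+2$ and $\alpha=1/2$, so that $H^\alpha\kappa_1\geq(Cr)^{3/2}>C_0$ for large $C$. Theorem 4.1 applies, and we conclude as in the preceding proof. $\square$

## 5 - The Counterexample.

We construct a long ovaloid in $\mathbb R^{n+2}$ whose equator is most unstable, among nearby regions, at the middle. A section close to the equator leaves the middle of the ovaloid while it is still present on both sides.

**Proof of Theorem 1.3:** After a homothety, it suffices to find an example with $\kappa_1>0$. In this proof, $c$ denotes various positive constants depending only on $n$.

**Step 1:** We define the ambient manifold. Let $r,\epsilon\in(0,1)$. We use coordinates $(x,y,s)\in\mathbb R^n\times\mathbb R\times\mathbb R$ and write $z:=\epsilon s$. Define
$$G(y,z):=z^2+y^4+\tfrac1{100}\,y^2(r^2+\cos^2z),\qquad\Phi:=|x|^2+G(y,z),\qquad M:=\{\Phi=16\}.$$
On $\{\Phi\leq16\}$ we have $|y|\leq2$. For $|y|\leq3$,
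$$G_{zz}\geq1,\qquad G_{yy}>12y^2,\qquad|G_{yz}|\leq|y| .$$
Thus $D^2\Phi$ is positive definite on this slab. It follows that $M$ is a smooth, closed, strictly convex hypersurface, and hence a sphere of positive sectional curvature.

Along any mean curvature flow in $M$, the position vector satisfies
$$(\partial_t-\Delta)X=\mu\,D\Phi,\qquad\mu:=\frac{\mathrm{tr}_{T\Sigma}D^2\Phi}{|D\Phi|^2}>0 .$$
In particular,
$$(\partial_t-\Delta)y=ay,\qquad a:=\mu\Big(4y^2+\tfrac1{50}(r^2+\cos^2z)\Big)>0 .$$

On $M$, we have $|D\Phi|+|D^2\Phi|\leq c$. Where $|z|\leq3$, either $|x|\geq1$ or $|y|\geq1$, so that $|D\Phi|\geq2$ and $\mu\leq c$. Hence
$$a\leq c,\qquad|(\partial_t-\Delta)s|\leq c\epsilon,\qquad|\nabla s|\leq1\qquad\text{where }|z|\leq3 .\tag{10}$$
Since $n\geq2$, every tangent space of $\Sigma$ contains a unit vector $e$ with $ds(e)=0$. Where $|z|\leq1$, we have $D^2\Phi(e,e)\geq\cos^2(1)/50$, so that $\mu\geq1/c$. There is therefore $\lambda>0$, depending only on $n$, such that
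$$a\geq3\lambda\qquad\text{where }|z|\leq1 .\tag{11}$$
Where $|y|\leq r$ and $|z\mp\pi/2|\leq r$, we have $a\leq cr^2$. We fix $r=r(n)$ so that
$$a\leq\lambda\qquad\text{where }|y|\leq r\text{ and }|z\mp\pi/2|\leq r .\tag{12}$$

Let $h:=r^2/48$ and define $t_1$ by $he^{2\lambda t_1}=3$, so that $2he^{\lambda t_1}=r/2$. These constants do not depend on $\epsilon$. The initial hypersurface is the embedded sphere
$$\Sigma_0:=M\cap\{y=h\}.$$
The Hessian of $y$ on $M$ is $-G_y|D\Phi|^{-2}D^2\Phi$, which is negative definite where $y>0$. Thus $\Sigma_0$ is strictly convex in $M$.

Let $T$ be the maximal time of its flow. In what follows, $t<T$ and $t\leq t_1$. By the maximum principle, $y\geq h$ on $\Sigma_t$.

**Step 2:** We show that the flow leaves the middle. Define
$$u:=e^{-2\lambda t}y-h(1-z^2).$$
This function is non-negative at time $0$ and positive where $|z|\geq1$. Where $|z|\leq1$, (10) and (11) give, for small $\epsilon$,
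$$(\partial_t-\Delta)u\geq\lambda he^{-2\lambda t_1}-c\epsilon^2>0 .$$
Hence $u\geq0$. If $T>t_1$, then $y\geq3$ on $\Sigma_{t_1}\cap\{z=0\}$. Since $y\leq2$ on $M$, this intersection must be empty.

**Step 3:** We show that the flow stays close to the equator at $z=\pm\pi/2$. Let $s_0:=\pm\pi/(2\epsilon)$. On the set where $|s-s_0|\leq r/\epsilon$, define
$$\psi:=3e^{Bt}\,\frac{\cosh(s-s_0)}{\cosh(r/\epsilon)},\qquad v:=y-2he^{\lambda t}-\psi .$$
By (10) and (12), on this set,
$$(\partial_t-\Delta)\psi\geq(B-c)\psi,\qquad ay\leq\lambda y+c\,(y-r/2)_+ .$$
The function $v$ is negative at time $0$ and where $|s-s_0|=r/\epsilon$. At a first zero of $v$, we would have $(\partial_t-\Delta)v\geq0$. However, at such a point $(y-r/2)_+\leq\psi$, and so
$$(\partial_t-\Delta)v\leq(\lambda+2c-B)\psi<0$$
once $B=B(n)$ is large enough. Thus $v<0$. For small $\epsilon$, it follows that
$$h\leq y<\frac r2+\frac{3e^{Bt_1}}{\cosh(r/\epsilon)}<1\qquad\text{on }\Sigma_t\cap\{z=\pm\pi/2\}.\tag{13}$$

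**Step 4:** Consider the two arcs in $M$ given by
$$\gamma_\pm(y):=\Big(\sqrt{16-G(y,\pm\pi/2)}\;e_1,\ y,\ \pm\frac\pi{2\epsilon}\Big),\qquad0\leq y\leq1 .$$
Each meets $\Sigma_0$ exactly once, transversally. By (13), $\Sigma_t$ never passes through their endpoints. The intersection numbers modulo $2$ are therefore constant, and $\Sigma_t$ meets both arcs.

Since $\Sigma_t$ is connected, it also meets $\{z=0\}$. By Step 2, this forces $T\leq t_1$. The flow thus becomes singular in finite time, and the diameter of $\Sigma_t$ is at least $\pi/\epsilon$ for all $t<T$. $\square$

## 6 - Bibliography.

[1] Anderson M. T., Convergence and rigidity of manifolds under Ricci curvature bounds, *Invent. Math.* **102** (1990), 429–445

[2] Andrews B., Contraction of convex hypersurfaces in Riemannian spaces, *J. Differential Geom.* **39** (1994), 407–431

[3] Brendle S., Huisken G., A fully nonlinear flow for two-convex hypersurfaces in Riemannian manifolds, *Invent. Math.* **210** (2017), 559–613

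[4] Hamilton R. S., Convex hypersurfaces with pinched second fundamental form, *Comm. Anal. Geom.* **2** (1994), 167–172

[5] Huisken G., Flow by mean curvature of convex surfaces into spheres, *J. Differential Geom.* **20** (1984), 237–266

[6] Huisken G., Contracting convex hypersurfaces in Riemannian manifolds by their mean curvature, *Invent. Math.* **84** (1986), 463–480

[7] Jost J., Karcher H., Geometrische Methoden zur Gewinnung von a-priori-Schranken für harmonische Abbildungen, *Manuscripta Math.* **40** (1982), 27–77

[8] Liu K., Xu H., Zhao E., Mean curvature flow of higher codimension in Riemannian manifolds, arXiv:1204.0107

[9] Michael J. H., Simon L. M., Sobolev and mean-value inequalities on generalized submanifolds of $\mathbb R^n$, *Comm. Pure Appl. Math.* **26** (1973), 361–379

[10] Sacksteder R., On hypersurfaces with no negative sectional curvatures, *Amer. J. Math.* **82** (1960), 609–630

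[11] Schoen R., Simon L., Regularity of stable minimal hypersurfaces, *Comm. Pure Appl. Math.* **34** (1981), 741–797

[12] Smith G., Eternal forced mean curvature flows I - A compactness result, arXiv preprint (2012)

[13] Stampacchia G., Le problème de Dirichlet pour les équations elliptiques du second ordre à coefficients discontinus, *Ann. Inst. Fourier* **15** (1965), 189–257
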